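\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Branching and global existence for a nonlinear heat equation\\
in complex time, without computer assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems that Takayasu, Lessard, Jaquette and Okamoto
obtained by rigorous numerics. They concern the periodic solution of
$u_z=u_{xx}+u^2$ with initial data $50(1-\cos 2\pi x)$: its blow-up time is a branching
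singularity, and it exists globally and tends to zero along certain rays of complex time.
Branching is derived from the positivity of the imaginary part above the real axis.
Global existence is derived from an energy estimate on a single ray and the identity
theorem. The largest calculation is the integration of the squares of six explicit
quartic polynomials. We obtain a narrower interval for the singularity, and every angle
$0<|\theta|\le\pi/3$ in place of four angles.
\end{abstract}

{\bf Keywords:} nonlinear heat equation, complex time, branching singularity,
global existence, maximum principle, Herglotz functions

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:u}
\begin{cases}
u_z=u_{xx}+u^2, & x\in\R/\mathbb{Z},\\
u(0,x)=50(1-\cos 2\pi x).
\end{cases}
\end{equation}
For real $z$, the maximum of the solution becomes infinite at a finite
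\emph{blow-up time} $z_B$. Since the solution is analytic in $z$, one can try to pass
around $z_B$ in the complex plane. We call $z_B$ a \emph{branching singularity} if the
continuations passing above and below it return to the real axis with different values.

Masuda \cite{Masuda} initiated the study of such detours. For Neumann boundary conditions
and nearly constant data, he proved that the two continuations exist and differ, unless the
data are constant. Cho, Okamoto and Sh\=oji \cite{COS} observed the same behavior numerically
for \eqref{eq:u}, whose data are far from constant. They found $z_B\approx0.0119$, and they
saw decay to zero along the rays $\Gamma_\theta=\{te^{\im\theta}:t\ge0\}$.

Takayasu, Lessard, Jaquette and Okamoto \cite{TLJO} turned these observations into two
theorems. The first places a branching singularity in $(0.0116,0.0145)$: the real solution
exists until $0.0116$, and its continuation along the polygon
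$0\to0.0145e^{\im\pi/3}\to0.0145$ ends at a non-real function. The second gives global
existence and convergence to zero on $\Gamma_\theta$ for $\theta=\pi/3,\pi/4,\pi/6,\pi/12$.
Their proofs, the only ones we know of, use a validated Fourier--Chebyshev integrator,
several hundred time steps in interval arithmetic, and a Lyapunov--Perron construction of
part of a center-stable manifold.

Our contribution is a proof of both theorems that can be checked by hand. It gives the
following stronger statements.

\begin{thm}[Branching singularity]\label{thm:branch}
The blow-up time of \eqref{eq:u} satisfies $0.0116<z_B<0.0125$. The solution continues
analytically through the sector $0<\arg z\le\pi/3$ to every real $t>z_B$, and there
$\Im u(t,x)>0$ for all $x$. The continuation through the mirror image of the sector has the
conjugate values. In particular, $z_B$ is a branching singularity.
\end{thm}

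\begin{thm}[Global existence]\label{thm:global}
The solution of \eqref{eq:u} extends holomorphically to the whole sector
$0<\arg z\le\pi/3$. For every $\theta$ with $0<|\theta|\le\pi/3$, it exists on all of
$\Gamma_\theta$ and converges to zero as $t\to\infty$, uniformly with all its
$x$-derivatives.
\end{thm}

Several ingredients come from earlier work. Guo, Ninomiya, Shimojo and Yanagida
\cite{GNSY} proved global existence and decay in real time when the convex hull of the range
of the data avoids the positive real axis. Our Lemma~\ref{lem:max} is a quantitative form of
a special case. Stuke \cite{Stuke} applied this principle on horizontal lines of complex time.
For a blow-up orbit of the Dirichlet problem, he obtained two different continuations beyond
some later ``resurrection time''. To locate the branching we need a bound on that time, and we
show that for \eqref{eq:u} it is the blow-up time itself. Continuation past blow-up has also
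been explored numerically in \cite{FKW}. On the ray $\Gamma_{\pi/3}$ we keep the plan of
\cite{TLJO}, which is to follow an approximate solution into a trapping region. We work in
$L^2$, where the imaginary part of the potential does not amplify errors, and a single step
with three Fourier modes then suffices. The passage from one ray to the sector is a version of
Hartogs' continuity principle.

Section~\ref{sec:setup} constructs the solution in a thin strip above the real axis.
Section~\ref{sec:ray} encloses it on an initial segment of $\Gamma_{\pi/3}$.
Section~\ref{sec:sector} provides the trapping region and the extension to a sector.
Section~\ref{sec:axis}, which depends only on Section~\ref{sec:setup}, continues the solution
back to the real axis. The two theorems are deduced in Section~\ref{sec:proofs}.

\section{Setting up the solution in a strip}\label{sec:setup}

The substitution $u(z,x)=100\,w(100z,2\pi x+\pi)$ turns \eqref{eq:u} into
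\begin{equation}\label{eq:w}
w_z=\eps w_{yy}+w^2,\qquad \eps=\frac{\pi^2}{25}=0.39478\ldots,
\end{equation}
with initial data $w_0=\frac12(1+\cos y)$ and blow-up time $T=100z_B$. We write
$z=t+\im\eta$ and $\omega=e^{\im\pi/3}$. Let $X$ be the space of even, continuous,
$2\pi$-periodic complex functions with the norm $\|\cdot\|_\infty$, and let
\[
X_+=\{f\in X:\Im f>0\text{ everywhere}\}.
\]
This set is open and convex. We denote the mean of $f$ by $\av f$, and we put
$\|f\|=\av{|f|^2}^{1/2}$.

We use the standard local theory (see \cite{Henry}). The heat semigroup on $X$ is bounded and
analytic for $|\arg z|\le2\pi/5$. Hence, for data $f\in X$, Picard iteration gives a unique
solution of \eqref{eq:w} on
\begin{equation}\label{eq:local}
|\arg z|\le 2\pi/5,\qquad |z|\le c/\|f\|_\infty,
\end{equation}
where $c>0$ is a constant. It is holomorphic in $f$ and in the interior of
\eqref{eq:local}. For $z\neq0$ it is smooth in $y$, and its derivatives depend continuously on
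$f$. A solution along a ray of direction $|\theta|\le\pi/3$ therefore continues as long as it
is bounded. It depends holomorphically on the data, and it is holomorphic in $z$ near each
point of the ray after the first.

\begin{lem}\label{lem:max}
Let $z_0\in\C$ and $K>0$. If
\begin{equation}\label{eq:disc}
|w|^2+|1+zw|^2\le K\Im w\qquad\text{for all }y
\end{equation}
holds at $z=z_0$, then the solution of \eqref{eq:w} exists on $z_0+[0,\infty)$ and satisfies
\eqref{eq:disc} there. In particular $w\in X_+$, $|w|\le K$ and $|1+zw|\le K$ on this
half-line.
\end{lem}

\begin{proof}
On a horizontal line, $\Psi=|w|^2+|1+zw|^2-K\Im w$ satisfies
\[
\Psi_t-\eps\Psi_{yy}-2(\Re w)\Psi=-2\eps(1+|z|^2)|w_y|^2\le0.
\]
By the maximum principle, $\Psi\le0$ as long as $w$ exists. This implies the stated bounds,
which exclude blow-up.
\end{proof}

Every element of $X_+$ satisfies \eqref{eq:disc} for some $K$. Thus, if a solution takes values
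in $X_+$ on a segment of $\Gamma_{\pi/3}$, it extends to all horizontal half-lines issuing from
that segment. The extension is holomorphic, because locally $w(z)=\Phi_t(w(z-t))$ with $t$
fixed, where $\Phi_t$ is the holomorphic time-$t$ map.

For our data,
\[
\eps w_0''+w_0^2=w_0^2-\eps w_0+\frac\eps2\ge\frac\eps2-\frac{\eps^2}4>0.
\]
Since $w(r\omega)=w_0+r\omega(\eps w_0''+w_0^2)+o(r)$ in $X$, there are $c',r_*>0$ such that
$\Im w(r\omega)\ge c'r$ for $0<r<r_*$. By Lemma~\ref{lem:max}, $w$ is holomorphic on the
half-strip $\Sigma=\{r\omega+t:0<r<r_*,\ t\ge0\}$, and
\begin{equation}\label{eq:strip}
\Im w>0,\qquad |w|^2\le\frac C\eta\,\Im w\qquad\text{on }\Sigma.
\end{equation}
By the identity theorem, it agrees near $(0,T)$ with the extension of the real solution.

\section{Inclusion of the solution on a segment}\label{sec:ray}

Put $J=\im\sqrt3$, so that $2\omega=1+J$ and $J^2=-3$, and put $\gamma=\eps/2=0.19739\ldots$\,.
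On $\Gamma_{\pi/3}$, the function $U(r,y)=\omega w(r\omega,y)$ solves
\begin{equation}\label{eq:U}
U_r=\gamma(1+J)U_{yy}+U^2.
\end{equation}
For $0\le r\le3/2$ we take the approximate solution
\begin{equation}\label{eq:W}
W=\frac{\varphi}{n-J},\qquad \varphi=1+\kappa\cos y+(1+J)\mu\cos2y,
\end{equation}
where
\[
n=1-1.5r+0.1r^2,\qquad \kappa=1-0.1r-0.1r^2,\qquad \mu=0.06\,r(2-r).
\]
These coefficients are a rough fit to the first Fourier modes of the solution; their origin
plays no role in the proof. Note that $W(0)=\omega w_0$, that $n$ decreases from $1$ to
$-1.025$, and that $0<\kappa\le1$ and $0\le\mu\le0.06$.

\begin{thm}\label{thm:incl}
Let $0\le r_0\le3/2$. A solution of \eqref{eq:U} with $U(r_0)\in X$ and
$\|U(r_0)-W(r_0)\|\le10^{-4}$ exists on $[r_0,3/2]$ and satisfies $\|U-W\|<0.095$ there.
\end{thm}

The proof needs a bound on the nonlinear term and a bound on the defect of $W$.

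\subsection{The bound on the nonlinear term}

\begin{lem}\label{lem:cubic}
There is $\beta>0$ such that every smooth $q\in X$ with $\av q=0$ and $\|q\|\le0.32$ satisfies
\[
\av{|q|^2\Re q}-\gamma\|q_y\|^2\le-\beta\|q\|^2.
\]
\end{lem}

\begin{proof}
Write $q=\sum_{k\ge1}c_k\cos ky$, $s=\|q\|$ and $d^2=\|q_y\|^2-s^2$. Then
$\sum|c_k|^2=2s^2$ and $\sum(k^2-1)|c_k|^2=2d^2$. The mean of $\cos jy\cos ky\cos ly$ is $1/4$
if one of the positive integers $j,k,l$ is the sum of the other two, and is zero otherwise.
The Cauchy--Schwarz inequality and $l-1\le(l^2-1)/3$ give
\[
\av{|q|^2\Re q}\le\frac34\sum_{j,k\ge1}|c_jc_kc_{j+k}|
\le\frac32s^2\Big(\sum_{l\ge1}(l-1)|c_l|^2\Big)^{1/2}
\le\sqrt{\frac32}\,s^2d\le\gamma d^2+\frac{3s^4}{8\gamma}.
\]
So we may take $\beta=\gamma-0.0384/\gamma$, which is positive since $\gamma^2>0.0389$.
\end{proof}

We also record that $L^2$ bounds prevent blow-up. For a solution of \eqref{eq:U}, write
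$U=M+q$ with $M=\av U$. We have $\|q\|_\infty\le2\|q_y\|\le 2\|q_{yy}\|$ and
$\|q_y\|^2\le\|q\|\,\|q_{yy}\|$. With Young's inequality, these give
\begin{equation}\label{eq:H1}
\begin{split}
\frac12\frac d{dr}\|q_y\|^2
&\le-\gamma\|q_{yy}\|^2+2\Re M\,\|q_y\|^2+4\|q\|^{3/2}\|q_{yy}\|^{3/2}\\
&\le\Big(2\Re M-\frac\gamma2\Big)\|q_y\|^2+C\|q\|^6.
\end{split}
\end{equation}
Hence $U$ continues as long as $\|U\|$ is bounded.

\subsection{The bound on the defect}

\begin{lem}\label{lem:defect}
The function $R=(n-J)^2\big(W_r-\gamma(1+J)W_{yy}-W^2\big)$ satisfies
\[
\Big(\int_0^{3/2}\|R\|^2\,dr\Big)^{1/2}<0.155.
\]
\end{lem}

\begin{proof}
We have $R=(n-J)(\varphi_r-\gamma(1+J)\varphi_{yy})-n'\varphi-\varphi^2$. Let
$\tilde R=\sum_{k=0}^4R_k\cos ky$ be the same expression with $\gamma$ replaced by $1/5$.
Expanding $\varphi^2$, we find
\begin{align*}
R_0&=-n'-1-\tfrac12\kappa^2+(1-J)\mu^2=p_0-J\mu^2,\\
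R_1&=(n-J)\big(\kappa'+\tfrac15(1+J)\kappa\big)-(n'+2)\kappa-(1+J)\kappa\mu=p_1+Jp_2,\\
R_2&=(1+J)\big[(n-J)\big(\mu'+\tfrac45(1+J)\mu\big)-(n'+2)\mu\big]-\tfrac12\kappa^2=p_3+Jp_4,\\
R_3&=-(1+J)\kappa\mu=-(1+J)p_5,\qquad R_4=(1-J)\mu^2.
\end{align*}
Here the $p_i$ are real polynomials with the following exact coefficients. The last column is
obtained by termwise integration and is rounded up.
\[
\begin{array}{c|rrrrr|c}
 &1&r&r^2&r^3&r^4&10^4\int_0^{3/2}p_i^2\,dr\\ \hline
p_0&0&-0.1&0.1094&-0.0244&-0.0014&5\\
p_1&0.2&-0.7&0.402&0.034&-0.008&92\\
p_2&0.1&-0.22&0.122&0.034&-0.008&46\\
p_3&-0.02&-0.236&0.389&-0.1732&0.0046&35\\
p_4&0&0.144&-0.282&0.1632&-0.0096&13\\
p_5&0&0.12&-0.072&-0.006&0.006&23
\end{array}
\]
By Parseval's identity,
\[
\|\tilde R\|^2=p_0^2+\tfrac12(p_1^2+3p_2^2+p_3^2+3p_4^2)+2p_5^2+5\mu^4.
\]
Since $\mu\le0.06$, the last term has integral less than $10^{-4}$. Therefore
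\[
\int_0^{3/2}\|\tilde R\|^2dr\le(5+152+46+1)\cdot10^{-4}<0.143^2.
\]
Finally, $|n-J|<2.02$ and $\|\varphi_{yy}\|^2=\frac12(\kappa^2+64\mu^2)<0.8^2$, so
\[
\|R-\tilde R\|\le0.0027\cdot2\cdot2.02\cdot0.8<0.009.
\]
The lemma follows from $0.143+0.009\sqrt{3/2}<0.155$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incl}]
The error $E=U-W$ satisfies
\[
\frac12\frac d{dr}\|E\|^2\le-\gamma\|E_y\|^2+\av{|E|^2\Re E}+2\av{|E|^2\Re W}
+\frac{\|R\|\,\|E\|}{n^2+3}.
\]
We argue on the maximal interval starting at $r_0$ on which $U$ exists and $\|E\|\le0.1$.
Write $E=m+q$ with $m=\av E$, so that $\|E\|^2=|m|^2+\|q\|^2$. By Lemma~\ref{lem:cubic}, the
first two terms on the right add up to at most
\[
|m|^3+3|m|\,\|q\|^2=3|m|\,\|E\|^2-2|m|^3\le\sqrt2\,\|E\|^3.
\]
With $n_+=\max(n,0)$, formula \eqref{eq:W} gives $\Re W\le2n_+/(n^2+3)+0.07$, since
$2\mu/\sqrt3<0.07$. Consequently
\[
\frac d{dr}\|E\|\le\Big(\frac{4n_+}{n^2+3}+0.3\Big)\|E\|+\frac{\|R\|}{n^2+3}.
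\]
Where $n>0$ we have $r<0.7$ and $n'<-4/3$, so $4n\le-3nn'$. Hence
\[
\frac1{n(r)^2+3}\exp\int_r^{3/2}\frac{4n_+}{n^2+3}
\le\frac{(1+n_+(r)^2/3)^{3/2}}{n(r)^2+3}\le\frac2{3\sqrt3}<0.385.
\]
The inequalities of Gr\"onwall and Cauchy--Schwarz, together with Lemma~\ref{lem:defect}, now give
\[
\|E\|\le3\|E(r_0)\|+0.385\cdot0.155\Big(\frac{e^{0.9}-1}{0.6}\Big)^{1/2}
\le0.0003+0.385\cdot0.155\cdot1.56<0.095.
\]
By this bound and \eqref{eq:H1}, the maximal interval is all of $[r_0,3/2]$.
\end{proof}

\section{Global existence in a sector}\label{sec:sector}

\subsection{A trapping region}

For $U\in X$ we write
\[
M=\av U,\qquad q=U-M,\qquad s=\|q\|,\qquad A=\Re M,\qquad \Lambda=\Im M-\Re M,
\]
and we define the open set
\[
\Omega=\{U\in X:\ s<0.32,\quad A<0,\quad \Lambda>1.7s\}.
\]

\begin{prop}\label{prop:trap}
A solution of \eqref{eq:U} that enters $\Omega$ is global. It satisfies
$U=-1/r+O(r^{-2})$ in $X$ as $r\to\infty$, locally uniformly with respect to its initial data.
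\end{prop}

\begin{proof}
After a shift of $r$, we may assume that $U(0)\in\Omega$ and that $\|q_y(0)\|$ is locally
bounded in terms of the data. We have $M'=M^2+\av{q^2}$. While $U\in\Omega$,
Lemma~\ref{lem:cubic} and $|M|^2\ge\Lambda^2/2>\sqrt2\,s^2$ give
\[
\tfrac12(s^2)'\le(2A-\beta)s^2,\qquad
\Lambda'\ge2A\Lambda+|M|^2-\sqrt2\,s^2\ge2A\Lambda.
\]
Thus $e^{\beta r}s$ and $e^{\beta r}s/\Lambda$ are nonincreasing. It follows that
\[
\big|(1/M)'+1\big|\le\frac{s^2}{|M|^2}\le\frac{2s^2}{\Lambda^2}<e^{-2\beta r}.
\]
So $\Re(1/M)$ is negative and decreasing, $M$ is bounded, and $1/M=-r+O(1)$. In particular
$U$ cannot blow up, and $A$ and $\Lambda$ stay away from zero on bounded intervals. Hence $U$
remains in $\Omega$ forever. By \eqref{eq:H1}, $\|q_y\|$ decays exponentially, and so does
$\|q\|_\infty$. All these bounds are locally uniform in the data.
\end{proof}

\subsection{From two rays to the sector between them}

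Let $S$ be the closed sector $0\le\arg z\le\pi/3$. Let $\cG$ be the set of $f\in X_+$ such
that the solution of \eqref{eq:U} with $U(0)=\omega f$ lies in $\Omega$ at some time $r\ge0$.
This set is open.

\begin{prop}\label{prop:fill}
If $f$ can be joined to a constant by a path in $\cG$, then the solution $w_f$ of \eqref{eq:w}
with data $f$ extends to $S$. It is holomorphic in the interior and tends to zero at infinity.
\end{prop}

\begin{proof}
Let $B$ be the Banach space of continuous maps $\partial S\to X$ that vanish at infinity.
Let $B_0\subset B$ consist of the boundary values of continuous maps $S\to X$ that are
holomorphic in the interior and vanish at infinity. By the maximum modulus principle, $B_0$ is
closed, and the extension from $\partial S$ to $S$ is an isometry.

For $f\in\cG$, Lemma~\ref{lem:max} and Proposition~\ref{prop:trap} show that $w_f$ exists on both
edges of $S$ and is $O(1/|z|)$ there, locally uniformly in $f$. On compact parts of
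$\partial S$ it depends holomorphically on $f$. Thus $f\mapsto w_f|_{\partial S}$ is a
holomorphic map from $\cG$ to $B$.

Let $c\in\cG$ be a constant. Then $w_c=1/(c^{-1}-z)$ has positive imaginary part on
$\Gamma_{\pi/3}$. For $f$ near $c$, inequality \eqref{eq:disc} holds on all of
$\Gamma_{\pi/3}$ with a single $K$. For large $|z|$ this follows from
$w_f=-1/z+O(|z|^{-2})$, and on the remaining segment it follows by continuity.
By Lemma~\ref{lem:max}, $w_f$ extends to a solution on $S$ with $|1+zw_f|\le K$. So
$w_f|_{\partial S}\in B_0$ for all $f$ near $c$.

The holomorphic map $\cG\to B/B_0$ therefore vanishes near $c$, and hence on the connected
component of $c$. The resulting extensions solve \eqref{eq:w}. Indeed, at an interior point of
$S$, each Fourier coefficient of $w_z-\eps w_{yy}-w^2$ is holomorphic in $f$ and vanishes for
$f$ near $c$.
\end{proof}

\section{Continuation back to the real axis}\label{sec:axis}

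We return to the solution $w$ on $\Sigma$. We call $t>0$ \emph{regular} if $w$ extends
holomorphically from $\Sigma$ to a disc centered at $t$, as an $X$-valued function. The points
of $(0,T)$ are regular, and $T$ is not.

\begin{thm}\label{thm:return}
Every $t>T$ is regular, and $w(t)\in X_+$.
\end{thm}

We use two classical facts. By Fatou's theorem, a positive harmonic function on a half-disc
has a finite nontangential limit at almost every point of the diameter \cite{Garnett}. By the
Herglotz--Nevanlinna theorem, a holomorphic function on the upper half-plane that has
nonnegative imaginary part and is $O(1/|z|)$ at infinity equals $\int(t-z)^{-1}d\nu(t)$ for a
finite measure $\nu\ge0$. This measure vanishes on every open interval across which the function
continues with real values \cite{Akhiezer}.

The first lemma is in the spirit of Leray's argument on the singular times of the
Navier--Stokes equations.

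\begin{lem}\label{lem:ae}
Almost every $t>0$ is regular.
\end{lem}

\begin{proof}
Let $t>0$ be a point where the positive harmonic function $\Im\av w$ has a finite nontangential
limit. Consider $z_\eta=t-\eta+\im\eta$ as $\eta\downarrow0$. By \eqref{eq:strip},
$\|w(z_\eta)\|=O(\eta^{-1/2})$. Also $\|w\|_\infty\le C/\eta$ on $\Sigma$, so Cauchy's estimate
and \eqref{eq:w} give $\|w_{yy}(z_\eta)\|_\infty=O(\eta^{-2})$. The Gagliardo--Nirenberg
inequality yields
\[
\|w(z_\eta)\|_\infty\le C\big(\|w\|+\|w\|^{3/4}\|w_{yy}\|^{1/4}\big)=O(\eta^{-7/8}).
\]
Since $t-z_\eta=\sqrt2\,\eta e^{-\im\pi/4}$, the domain \eqref{eq:local} of the local solution
starting at $z_\eta$ contains $t$ in its interior for small $\eta$.
\end{proof}

\begin{lem}\label{lem:after}
If $t_1$ is regular and $w(t_1)$ is not real, then every $t>t_1$ is regular and
$w(t)\in X_+$.
\end{lem}

\begin{proof}
The function $b=\Im w$ solves $b_t=\eps b_{yy}+2(\Re w)b$. At $t_1$ it is nonnegative by
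\eqref{eq:strip}, and it is not identically zero. The strong maximum principle gives $b>0$ just
after $t_1$, and Lemma~\ref{lem:max} continues the solution along $[t_1,\infty)$. This
continuation is holomorphic near the half-line, and it agrees with $w$ above it by the identity
theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:return}]
By the two lemmas, it suffices to show that $w(t_1)$ cannot be real at a regular point $t_1>T$.
Suppose that it is. By Lemma~\ref{lem:after}, $w$ is then real at all regular points below
$t_1$. The set $Z$ of non-regular points in $[T,t_1]$ is compact, has measure zero, and contains
$T$. By Schwarz reflection, $w$ is holomorphic in a complex neighborhood of $[T/2,t_1]$ with $Z$
removed.

\textbf{Step 1: an integral representation.}
Let $I\subset[T/2,t_1]$ be a closed interval that meets $Z$ and has regular endpoints. Cauchy's
formula gives $w=v+g$, where $g$ is holomorphic near $I$, and $v$ is holomorphic on
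$\C\setminus(Z\cap I)$ and vanishes at infinity. Both are real at real points of their domains.
By \eqref{eq:strip}, $\liminf\Im v\ge0$ on approaching $Z\cap I$ from above. The minimum
principle then gives $\Im v\ge0$ in the upper half-plane. Thus
\begin{equation}\label{eq:rep}
w(z,y)=\int\frac{d\nu_y(t)}{t-z}+g(z,y),
\end{equation}
with measures $\nu_y\ge0$ on $Z\cap I$. Their mass $\rho(y)=-\frac1{2\pi\im}\oint w\,dz$, where
the contour surrounds $Z\cap I$, is continuous in $y$. It is not identically zero, since $I$
meets $Z$.

\textbf{Step 2: the mass is at least one.}
Cover $Z\cap I$ by a finite union $O$ of disjoint open intervals of total length at most
$\delta$. Let $F(t)$ be the length of $O\cap(-\infty,t)$. Then $0\le F\le\delta$, and $F$ has
Lipschitz constant $1$. On each interval of $O$ it equals $t$ plus a constant, so it extends
holomorphically near $Z\cap I$ with $F'=1$. Multiply \eqref{eq:w} by $F/(2\pi\im)$ and integrate
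over small contours surrounding $Z\cap I$. By \eqref{eq:rep} and the residue theorem,
\[
\rho=-\eps\,\partial_y^2\int F\,d\nu_y
+\iint\frac{F(t)-F(t')}{t-t'}\,d\nu_y(t)\,d\nu_y(t')-2\int Fg\,d\nu_y,
\]
where the quotient equals $1$ on the diagonal. The double integral is at most $\rho^2$.
The two single integrals are $O(\delta)$, uniformly in $y$. Letting $\delta\to0$, we obtain
$\rho\le\rho^2$ in the sense of distributions, and hence pointwise. As $\rho$ is continuous,
nonnegative and not identically zero, $\rho\ge1$ everywhere.

\textbf{Step 3: the contradiction.}
The mass is finite for $I=[T/2,t_1]$, and it is additive when $I$ is divided at regular points.
Regular points are dense, so Step~2 shows that $Z$ is finite. We may therefore choose $I$ with
$Z\cap I=\{T\}$, and then $w=\rho/(T-z)+g$. Comparing the double poles in \eqref{eq:w} gives
$\rho=\rho^2$, so $\rho\equiv1$. Now \eqref{eq:w} reads
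\[
g_z+\frac{2g}{z-T}=\eps g_{yy}+g^2.
\]
If $g_k(y)(z-T)^k$ were the first nonzero term in the Taylor series of $g$, the terms of order
$k-1$ would give $(k+2)g_k=0$. So $g=0$, and $w=1/(T-z)$ is independent of $y$. By analyticity
this holds on all of $(0,T)$, which is impossible because $w_0$ is not constant.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:global}}

At $r=3/2$ we have $n=-1.025$, $\kappa=0.625$ and $\mu=0.045$. In the notation of
Section~\ref{sec:sector}, the function $W(3/2)$ has
\[
A=\frac n{n^2+3}<-0.25,\qquad \Lambda=\frac{\sqrt3-n}{n^2+3}>0.68,\qquad
s=\Big(\frac{\kappa^2+4\mu^2}{2(n^2+3)}\Big)^{1/2}<0.222.
\]
Any $U\in X$ with $\|U-W(3/2)\|<0.095$ therefore has $A<0$, $s<0.32$ and
$\Lambda>0.68-0.095\sqrt2>1.7\cdot0.32$. So all the solutions in Theorem~\ref{thm:incl} enter
$\Omega$.

Next we check that $\bar\omega W(r)\in X_+$ for $0<r\le3/2$. We have
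\[
\Im(\bar\omega W)=\frac{\sqrt3}{2(n^2+3)}\big[(1-n)(1+\kappa\cos y)+4\mu\cos2y\big],
\qquad 0<4\mu\le0.48r<\frac{1-n}2.
\]
The bracket is clearly positive where $\cos2y>0$. Elsewhere it is at least $1-n$ times
\[
1-|\cos y|+\tfrac12\cos2y=\big(|\cos y|-\tfrac12\big)^2+\tfrac14>0.
\]

Since $W(0)=\omega w_0$, we can fix $r_0\in(0,r_*)$ so small that
$\|\omega w(r_0\omega)-W(r_0)\|\le10^{-4}$. Consider the path formed by
\begin{itemize}
\item the segment from $w(r_0\omega)$ to $\bar\omega W(r_0)$,
\item the curve $\bar\omega W(r)$, $r_0\le r\le3/2$,
\item the segment from $\bar\omega W(3/2)$ to the constant $\av{\bar\omega W(3/2)}$.
\end{itemize}
It lies in $X_+$ by convexity. The first two pieces lie in $\cG$ by Theorem~\ref{thm:incl}, as
\eqref{eq:U} is autonomous. The third lies in $\bar\omega\Omega$, and hence also in $\cG$.

By Proposition~\ref{prop:fill}, $w$ extends to $r_0\omega+S$ and tends to zero at infinity there.
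By uniqueness on horizontal lines, this extension agrees with the one on $\Sigma$. The two sets
together cover the sector $0<\arg z\le\pi/3$, and each ray $\Gamma_\theta$ with
$0<\theta\le\pi/3$ eventually lies in $r_0\omega+S$. Parabolic smoothing turns uniform
convergence to zero into convergence of all $y$-derivatives. Negative angles follow by complex
conjugation. \qed

\subsection{Proof of Theorem~\ref{thm:branch}}

Theorems~\ref{thm:global} and~\ref{thm:return} give the continuation through the upper sector
and the sign of its imaginary part. Since $w_0$ is real, the continuation through the lower
sector is $\overline{w(\bar z)}$. It remains to prove that $1.16<T<1.25$.

We use the comparison principle, with the familiar substitution suggested by the flow of
$w'=w^2$. If $H(t,y)$ is real and $tH<1$, then $V=H/(1-tH)$ satisfies
\begin{equation}\label{eq:comp}
(1-tH)^2\,(V_t-\eps V_{yy}-V^2)=H_t-\eps H_{yy}-\frac{2\eps tH_y^2}{1-tH}.
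\end{equation}
Both choices of $H$ below have $H(0)=w_0$.

\medskip\noindent\textbf{The upper bound.}
For $H=\frac12(1+e^{-\eps t}\cos y)$, the function $V$ is a subsolution. At $t=5/4$ we have
$tH(t,0)>\frac58(1+e^{-1/2})>1$. So $V$ blows up before this time, and $T<1.25$.

\medskip\noindent\textbf{The lower bound.}
For $0\le t\le t_*=1.16$, put $\tau=1-t/t_*$ and
\[
H=P-Q(1-\cos y),\qquad Q=\tfrac12\tau^{5/8},\qquad P=1-c+c\tau^{13/8},\qquad
c=\tfrac4{13}\eps t_*.
\]
Then $P'=-\eps Q$ and $0.14<c<0.141$. Let $\xi=t\tau^{5/8}$. By concavity,
$\tau^{5/8}\le(3+5\tau)/8$, so
\[
\xi\le0.145\,(3+2\tau-5\tau^2)\le0.464.
\]
Since $1-c<1/t_*$, we have
\[
1-tH\ge1-tP>\tau(1-c\xi)\ge0\qquad(0<t\le t_*).
\]
In particular, $V$ is bounded on $[0,t_*]$. Using $\sin^2y\le2(1-\cos y)$, we see that for
$t<t_*$ the right-hand side of \eqref{eq:comp} is at least
\[
(1-\cos y)\Big(-Q'-\eps Q-\frac{4\eps tQ^2}{\tau(1-c\xi)}\Big)
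=\frac{\eps(1-\cos y)}{\tau^{3/8}}\Big(\frac5{16\eps t_*}-\frac\tau2-\frac\xi{1-c\xi}\Big).
\]
This is nonnegative, because
\[
\frac\tau2+\frac\xi{1-c\xi}\le\frac\tau2+0.156\,(3+2\tau-5\tau^2)
\le0.468+\frac{0.812^2}{3.12}<0.68<\frac5{16\eps t_*}.
\]
So $V$ is a bounded supersolution. Hence $0\le w\le V$ up to time $t_*$, and $T>1.16$. \qed

\section*{Conclusion}

Both theorems of \cite{TLJO} follow from the maximum principle on horizontal lines, one energy
estimate on $\Gamma_{\pi/3}$, and classical function theory. The branching argument of
Sections~\ref{sec:setup} and~\ref{sec:axis} involves no numerical estimate and does not use
evenness. It applies to all smooth, real, nonconstant periodic data with $u_0''+u_0^2>0$ whose
solution blows up. The estimate on the ray, in contrast, is specific to \eqref{eq:u}. It says
nothing about angles larger than $\pi/3$, and in particular about the Schr\"odinger case
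$\theta=\pi/2$ raised in \cite{COS,TLJO}. For that case, \cite{Jaquette} gives numerical evidence
that other real data can blow up.

\end{document}
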